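\documentclass{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\renewcommand{\L}{\mathscr{L}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\sm}{\setminus}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\title{An elementary classification of the maximal subsemigroups\\
of finite transformation and diagram monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
East, Kumar, Mitchell, and Wilson determined the maximal subsemigroups of
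twenty-four families of transformation and diagram monoids. Their proof rests
on the Graham--Graham--Rhodes structure theorem and on the analysis behind an
algorithm for arbitrary finite semigroups. We give a short proof of the whole
classification, with all the descriptions and counts, that uses neither of
these and does not use the Rees theorem. Its main step is a reachability
argument that places a subsemigroup inside an explicit one, indexed by an
independent set of a bipartite graph.
\end{abstract}

\tableofcontents

\section{Introduction, notation, and overview of results}

A subsemigroup $M\neq S$ of a semigroup $S$ is \emph{maximal} if no
subsemigroup lies strictly between $M$ and $S$. When $S$ is finite, a subset
generates $S$ exactly when no maximal subsemigroup contains it. For a
non-trivial finite group one is asking for the maximal subgroups, so for other
semigroups the best one can expect is a reduction to that problem.

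Graham, Graham, and Rhodes~\cite{GGR} found the forms that a maximal
subsemigroup of a finite semigroup can take. Donoven, Mitchell, and
Wilson~\cite{DMW} determined when each form occurs, using Rees matrix
semigroups and four auxiliary graphs; see also~\cite{Wilson}. East, Kumar,
Mitchell, and Wilson~\cite{EKMW} specialised that work to classify the maximal
subsemigroups of the monoids in Table~\ref{tab}. Some of these monoids, or their
singular ideals, had been treated individually
in~\cite{DFK,DK08,DK09,DM,GM03,Maltcev}.

Here we prove the classification of~\cite{EKMW} directly. Instead of extracting
structure from maximality, we take \emph{any} subsemigroup that contains the
units and misses an $\H$-class, and record which $\L$-classes it reaches from
one $\R$-class. This gives an independent set $K$ and a proper subsemigroup
$M_K$ containing the given one (Proposition~\ref{prop-key}). Four of the five
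types of maximal subsemigroup in~\cite{EKMW} are instances of this one
construction. Away from the group of units, the fifth type occurs in only four
families. Three are settled by a short calculation with a set $eGe$, and the
fourth by a function with values $\pm1$.

The classification itself is not new, and neither is the graph, which comes
from~\cite{DMW} and is a quotient of the graph of Graham and
Houghton~\cite{Graham,Houghton}. Theorem~\ref{thm-graph} is the case
of~\cite[Section~3]{DMW} that is quoted in~\cite[Section~2.2.1]{EKMW}; what we
supply is a brief proof from first principles. Reachability has long been used
to study generating sets, for example in~\cite{EG,Graham,Howie78}.
Proposition~\ref{prop-corner} simplifies a result of~\cite[Section~2.2.2]{EKMW}
and removes its hypotheses on an involution and on idempotents. Our descriptions
of independent sets, and our treatment of rank $n-2$ in
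Theorem~\ref{thm-motzkin}, are close to those of~\cite{EKMW}.

The rest of this section fixes notation and states the background that we quote:
basic properties of Green's relations, and classical generating sets, which are
also assumed in~\cite{EKMW}. Section~\ref{sec-general} contains the general
argument. It is applied to transformations in Section~\ref{sec-trans} and to
diagrams in Section~\ref{sec-diag}.

\subsection{Preliminaries on finite monoids}

Throughout, $S$ is a finite monoid, $G$ is its group of units, and the empty set
counts as a subsemigroup. See~\cite{Howie} for Green's relations $\R,\L,\H,\J$.
The non-units form an ideal. Within a $\J$-class $J$, every $\R$-class meets
every $\L$-class. The group $G$ permutes the $\R$-classes of $J$ by left
multiplication and its $\L$-classes by right multiplication, and
$gx\mathrel{\L}x\mathrel{\R}xg$ for $g\in G$. We write $E(J)$ for the set of
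idempotents in $J$. If $J$ is regular, then each of its $\R$- and $\L$-classes
contains an idempotent.

\begin{fact}[{\cite[Lemmas 2.2.1, 2.2.2, Proposition 2.3.7]{Howie},
\cite[Theorem A.2.4]{RS}}]\label{fact-green}
Let $x$ and $y$ lie in a $\J$-class $J$. Then $xy\in J$ if and only if
$L_x\cap R_y$ contains an idempotent. In that case $xy\in R_x\cap L_y$ and
$H_xy=xH_y=H_{xy}$.
\end{fact}

A $\J$-class $J\ne G$ is \emph{covered by $G$} if every factor of an element of
$J$ lies in $G\cup J$. A maximal subsemigroup \emph{arises from $J$} if it
contains $S\sm J$.

\subsection{The transformation monoids}

Let $[n]=\{1,\dots,n\}$. Maps act on the right. We write $\m{PT}_n$, $\m T_n$,
$\m I_n$, and $\m S_n$ for the monoids of partial maps, total maps, partial
injections, and permutations of $[n]$. The \emph{rank} of a map is the size of
its image. Put $\rho=(1\ 2\ \cdots\ n)$ and $\gamma\colon i\mapsto n+1-i$, and
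let $\m C_n=\gen\rho$ and $\m D_n=\gen{\rho,\gamma}$.

List the values of a partial map in the order of its domain. The map is
\emph{order-preserving} if the list is non-decreasing, and
\emph{orientation-preserving} if some cyclic shift of the list is
non-decreasing. The \emph{reversing} notions use ``non-increasing'' instead.
These conditions define twelve monoids:
\[
\begin{array}{lcccc}
\toprule
&\text{partial}&\text{total}&\text{partial injective}&G\\
\midrule
\text{order-preserving}&\m{PO}_n&\m O_n&\m{POI}_n&\{1\}\\
\text{order-preserving or -reversing}&\m{POD}_n&\m{OD}_n&\m{PODI}_n&\gen\gamma\\
\text{orientation-preserving}&\m{POP}_n&\m{OP}_n&\m{POPI}_n&\m C_n\\
\text{orientation-preserving or -reversing}&\m{POR}_n&\m{OR}_n&\m{PORI}_n&\m D_n\\
\bottomrule
\end{array}
\]
Rotating or reflecting the domain shows that each of these is $GS_0$, where
$S_0$ is the monoid at the top of its column. All are regular, so they inherit
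$\R$ and $\L$ from $\m{PT}_n$~\cite[Proposition 2.4.2]{Howie}. Thus $\R$ means
equality of domain and kernel, and $\L$ means equality of image.

\begin{fact}\label{fact-trans}
Let $n\ge2$. Each of $\m{PT}_n$, $\m T_n$, $\m I_n$~\textup{\cite[Chapter 3]{GM}},
$\m O_n$, and $\m{PO}_n$~\textup{\cite{Aiz,GH}} is generated by its units and
its idempotents of rank $n-1$. The monoid $\m{POI}_n$ is generated by its
elements of ranks $n$ and $n-1$~\textup{\cite{Fer}}.
\end{fact}

\subsection{The diagram monoids}

The \emph{partition monoid} $\m P_n$ consists of the set partitions of
$[n]\cup[n]'$, drawn with $[n]$ above $[n]'$. To form $xy$, identify the lower
row of $x$ with the upper row of $y$, take connected components, and delete the
middle row. A block is \emph{transverse} if it meets both rows, and the
\emph{rank} is the number of such blocks. Exchanging the rows gives an
anti-automorphism $x\mapsto x^*$ with $xx^*x=x$. We regard a partial injection as
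the partition whose non-singleton blocks are the sets $\{i,(ix)'\}$. A partition
is \emph{planar} if its blocks do not cross in the order $n'<\dots<1'<1<\dots<n$.
We consider these submonoids:
\begin{itemize}[itemsep=1pt]
\item the \emph{partial Brauer} and \emph{Brauer} monoids $\m{PB}_n$ and
$\m B_n$, whose blocks have size at most $2$ and exactly $2$, respectively;
\item the \emph{dual symmetric inverse monoid} $\m I_n^*$, whose blocks are all
transverse, and its submonoid $\mathfrak F_n$ of \emph{uniform} elements, in
which each block has equally many points in the two rows;
\item the \emph{planar partition}, \emph{Motzkin}, and \emph{Jones} monoids
$\m{PP}_n$, $\m M_n$, and $\m J_n$, consisting of the planar elements of
$\m P_n$, $\m{PB}_n$, and $\m B_n$;
\item the \emph{annular Jones monoid} $\m{AJ}_n=\m C_n\m J_n\m C_n$.
\end{itemize}
All are closed under $*$, and so inherit $\R$ and $\L$ from $\m P_n$. Thus
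$x\mathrel\R y$ means that $x$ and $y$ induce the same partition of $[n]$, with
the same parts belonging to transverse blocks, and $\L$ is dual~\cite{Wilcox}.
Let $u_i$ have the blocks $\{i,i+1\}$, $\{i',(i+1)'\}$, and $\{j,j'\}$ for
$j\ne i,i+1$.

\begin{fact}\label{fact-diag}
Let $n\ge2$.
\begin{enumerate}
\item $\m P_n$~\textup{\cite{HR}} and $\mathfrak F_n$~\textup{\cite{KM}} are
generated by their units and their idempotents of rank $n-1$, and $\m I_n^*$ is
generated by its elements of ranks $n$ and $n-1$~\textup{\cite{EEF,Maltcev}}.
\item The idempotents $u_1,\dots,u_{n-1}$ generate $\m J_n$ together with
$1$~\textup{\cite{BDP}}, generate $\m B_n$ together with $\m S_n$ and $\m{PB}_n$
together with $\m I_n$~\textup{\cite{KM}}, and generate $\m M_n$ together with
$\m{POI}_n$~\textup{\cite{BH}}.
\item $\m{PP}_n\cong\m J_{2n}$~\textup{\cite{HR}}.
\end{enumerate}
\end{fact}

\subsection{Overview of results}

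Let $\PR_n$ be the set of prime divisors of $n$, let $\sigma_n$ be their sum, and
let $s_n$ be the number of maximal subgroups of $\m S_n$. Let $F_k$ be the
Fibonacci numbers, with $F_1=F_2=1$. Put $a_1=1$, $a_2=a_3=2$, and
$a_k=a_{k-2}+a_{k-3}$ for $k\ge4$.

\begin{thm}[East, Kumar, Mitchell, and Wilson~\cite{EKMW}]\label{thm-main}
The maximal subsemigroups of each monoid in Table~\ref{tab} are those in
Lemma~\ref{lem-units}\textup{(a)} together with those in the indicated theorem.
Their number is as shown.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Monoid&Units&Number of maximal subsemigroups&Count valid for&Theorem\\
\midrule
$\m{POI}_n$&trivial&$2^n-1$&$n\ge2$&\ref{thm-po}\\
$\m{PO}_n$&&$2^n+2n-2$&$n\ge2$&\ref{thm-po}\\
$\m O_n$&&$a_{2n-1}+2n-4$&$n\ge3$&\ref{thm-o}\\
$\m J_n$&&$2F_{n-1}+2n-3$&$n\ge3$&\ref{thm-jones}\\
$\m{PP}_n$&&$2F_{2n-1}+4n-3$&$n\ge2$&\ref{thm-jones}\\
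$\m M_n$&&$2^n+2n-3$&$n\ge2$&\ref{thm-motzkin}\\
\midrule
$\m{PODI}_n$, $n$ even&$\gen\gamma$&$3\cdot2^{n/2-1}-1$&$n\ge2$&\ref{thm-po}\\
$\m{PODI}_n$, $n$ odd&&$2^{(n+1)/2}-1$&$n\ge3$&\ref{thm-po}\\
$\m{POD}_n$&&$2^{\lceil n/2\rceil}+n-1$&$n\ge2$&\ref{thm-po}\\
$\m{OD}_n$&&$a_n+n-3$&$n\ge4$&\ref{thm-o}\\
\midrule
$\m{OP}_n$, $\m{AJ}_n$&$\m C_n$&$|\PR_n|+1$&$n\ge2$&\ref{thm-t}, \ref{thm-b}\\
$\m{POP}_n$&&$|\PR_n|+2$&$n\ge2$&\ref{thm-t}\\
$\m{POPI}_n$&&$|\PR_n|+|\PR_{n-1}|$&$n\ge3$&\ref{thm-popi}\\
\midrule
$\m{OR}_n$&$\m D_n$&$\sigma_n+2$&$n\ge3$&\ref{thm-t}\\
$\m{POR}_n$&&$\sigma_n+3$&$n\ge3$&\ref{thm-t}\\
$\m{PORI}_n$&&$\sigma_n+1+|\PR_{n-1}|$&$n\ge3$&\ref{thm-popi}\\
\midrule
$\m T_n$, $\m I_n$, $\m B_n$, $\mathfrak F_n$, $\m I_n^*$&$\m S_n$&$s_n+1$&$n\ge2$&\ref{thm-t}, \ref{thm-b}\\
$\m{PT}_n$&&$s_n+2$&$n\ge2$&\ref{thm-t}\\
$\m{PB}_n$&&$s_n+3$&$n\ge2$&\ref{thm-motzkin}\\
$\m P_n$&&$s_n+4$&$n\ge2$&\ref{thm-p}\\
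\bottomrule
\end{tabular}
\caption{The classification.}\label{tab}
\end{table}

The small degrees omitted from the theorems below are covered by the equalities
\[
\m{PODI}_2=\m{POPI}_2=\m{PORI}_2=\m I_2,\qquad \m{PORI}_3=\m I_3,\qquad
\m{OD}_2=\m T_2,\qquad \m I_2^*=\mathfrak F_2,
\]
except for $\m J_2$ and the monoids of degree $1$. These are semilattices of
order at most $2$, whose maximal subsemigroups are obtained by deleting one
element. Note also that $\m{OR}_2=\m T_2$ has two maximal subsemigroups; the
value $4$ in the June 2017 version of~\cite{EKMW} is a slip.

\section{Maximal subsemigroups of a general finite monoid}\label{sec-general}

In this section $J$ is a regular $\J$-class of $S$ that is covered by $G$.

\subsection{Reduction to the units and to $J$}

\begin{lem}\label{lem-units}
\begin{enumerate}
\item The maximal subsemigroups of $S$ not containing $G$ are the sets
$(S\sm G)\cup U$, where $U$ is a maximal subsemigroup of $G$.
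\item A maximal subsemigroup that contains $G$ but not $J$ arises from $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be $G$ or $G\cup J$. Then $S\sm W$ is an ideal or is empty, so its union
with any subsemigroup is a subsemigroup. Hence a maximal subsemigroup not
containing $W$ contains $S\sm W$. This proves (b). It also proves (a), since the
subsemigroups containing $S\sm G$ are the sets $(S\sm G)\cup U$ with $U$ a
subsemigroup of $G$.
\end{proof}

In (a), $U$ is empty if $G$ is trivial, and is a maximal subgroup otherwise. The
maximal subgroups of $\m C_n$ are the $|\PR_n|$ groups $\gen{\rho^p}$ with
$p\in\PR_n$. For $n\geq3$, those of $\m D_n$ are $\m C_n$ and the $\sigma_n$
groups $\gen{\rho^p,\gamma\rho^i}$ with $p\in\PR_n$ and $0\le i<p$.

\subsection{Subsemigroups that miss an $\H$-class}

Call a subsemigroup \emph{thick} if it contains $G$ and meets every $\H$-class
of $J$.

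\begin{lem}\label{lem-thick}
A thick subsemigroup $T$ contains $J$ if $J\subseteq\gen{G,E(J)}$, or if $T$
contains some $\H$-class of $J$. The latter holds automatically if these
$\H$-classes are trivial.
\end{lem}

\begin{proof}
An idempotent is a power of every element of its $\H$-class, so
$E(J)\subseteq T$. This settles the first case. Suppose that $H_x\subseteq T$
with $x\in J$, and let $L$ be any $\L$-class of $J$. Choose an $\R$-class $R$
such that $L_x\cap R$ contains an idempotent, and choose $y\in T\cap R\cap L$.
Then $R_x\cap L=H_xy\subseteq T$ by Fact~\ref{fact-green}. So $T$ contains an
$\H$-class in every $\L$-class of $J$, and the dual argument, applied to each of
these, gives $J\subseteq T$.
\end{proof}

A \emph{row} is a $G$-orbit of $\R$-classes of $J$, and a \emph{column} is a
$G$-orbit of $\L$-classes of $J$. Write $r(x)$ and $c(x)$ for the row and column
of $x\in J$. Let $\Delta$ be the bipartite graph whose two \emph{sides} are the
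set of rows and the set of columns, where $c\sim r$ if $L\cap R$ contains an
idempotent for some $L\in c$ and $R\in r$. Since $J$ is regular, no vertex is
isolated. For $x,y\in J$ we have:
\begin{enumerate}[label=(\arabic*)]
\item $r(x)=r(y)$ and $c(x)=c(y)$ if and only if $GxG$ meets $H_y$;
\item if $xy\in J$, then $c(x)\sim r(y)$, $r(xy)=r(x)$, and $c(xy)=c(y)$;
\item if $c(x)\sim r(y)$, then $xgy\in J$ for some $g\in G$.
\end{enumerate}
Indeed, (1) holds because left multiplication by units moves only the
$\R$-class, and right multiplication only the $\L$-class. Part (2) follows from
Fact~\ref{fact-green}. For (3), take $L$ and $R$ witnessing the adjacency and
units with $xg_1\in L$ and $g_2y\in R$, and put $g=g_1g_2$.

For a vertex $v$, let $\overline v\subseteq J$ be the union of the classes in
$v$. Call a set $K$ of vertices \emph{admissible} if it is independent and omits
at least one row and at least one column. For such $K$, put
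\[
M_K=(S\sm J)\cup\bigcup_{v\in K}\overline v.
\]
Thus $x\notin M_K$ exactly when $x\in J$ and $r(x),c(x)\notin K$. In particular,
$M_K$ is not thick. Moreover, $M_K\subseteq M_{K'}$ if and only if
$K\subseteq K'$: given $v\in K\sm K'$, choose $w\notin K'$ on the other side, and
then $\varnothing\neq\overline v\cap\overline w\subseteq M_K\sm M_{K'}$.

\begin{prop}\label{prop-key}
For every admissible $K$, the set $M_K$ is a subsemigroup. Every subsemigroup
that contains $G$ and is not thick lies in some $M_K$.
\end{prop}

\begin{proof}
Suppose that $xy\notin M_K$. Then $x,y\in G\cup J$. If one factor is a unit, the
other is outside $M_K$ by (1). Otherwise (2) gives $r(x),c(y)\notin K$ and
$c(x)\sim r(y)$. One of these two adjacent vertices is outside $K$, so $x$ or
$y$ is outside $M_K$. Hence $M_K$ is a subsemigroup.

Now let $T\supseteq G$ be a subsemigroup that is not thick. Write $r\to c$ if
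some $x\in T\cap J$ has row $r$ and column $c$. By (1), there are $r_0$ and $c_0$
with $r_0\not\to c_0$. By (1)--(3),
\[
r_0\to c\sim r\to c'\quad\text{implies}\quad r_0\to c'. \tag{$*$}
\]
Put
\[
C=\{c:r_0\to c\},\qquad K=C\cup\{r: r\to c'\text{ for some column }c'\notin C\}.
\]
Then $K$ omits $r_0$ and $c_0$, and it is independent by $(*)$. If
$x\in T\cap J$, then $c(x)\in C$ or else $r(x)\in K$. Hence $T\subseteq M_K$.
\end{proof}

\begin{cor}\label{cor-edge}
If $\Delta$ is a single edge and $J\subseteq\gen{G,E(J)}$, then $S\sm J$ is the
only maximal subsemigroup arising from $J$.
\end{cor}

\begin{proof}
Only $\varnothing$ is admissible. So a subsemigroup properly containing
$M_\varnothing=S\sm J$ is thick, and equals $S$ by Lemma~\ref{lem-thick}.
\end{proof}

Call a set of vertices \emph{mixed} if it meets both sides of $\Delta$. Each
side is a maximal independent set, and all other maximal independent sets are
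mixed. A \emph{leaf} is a vertex of degree $1$.

\begin{thm}\label{thm-graph}
Suppose that $\Delta$ has more than one edge. The maximal subsemigroups that
arise from $J$ and are not thick are, without repetition:
\begin{enumerate}
\item $M_K$, for each mixed maximal independent set $K$;
\item $S\sm\overline v$, for each vertex $v$ that is not adjacent to a leaf.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop-key}, such a subsemigroup is $M_K$ for a maximal
admissible set $K$. Conversely, let $K$ be maximal admissible. Some side has at
least two vertices, so $K\neq\varnothing$ and $M_K$ contains an $\H$-class of
$J$. A strictly larger subsemigroup is thick by Proposition~\ref{prop-key}, and
so equals $S$ by Lemma~\ref{lem-thick}.

It remains to list the maximal admissible sets. Every mixed independent set is
admissible, because no vertex is isolated, and so the mixed ones give (a). Any
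other has the form $V\sm\{v\}$, where $V$ is a side and $v\in V$; its
subsemigroup is $S\sm\overline v$. A non-empty set of this form can be enlarged
exactly when some vertex has $v$ as its only neighbour. If the set is empty,
then every neighbour of $v$ is a leaf. This gives (b).
\end{proof}

In the terminology of~\cite{EKMW}, Corollary~\ref{cor-edge} gives type (M1),
part (a) gives (M2), and part (b) gives (M3) for columns and (M4) for rows. The
thick maximal subsemigroups arising from $J$ have type (M5).

\subsection{Thick subsemigroups when $\Delta$ is an edge}

\begin{prop}\label{prop-corner}
Suppose that $\Delta$ is a single edge. Let $e\in E(J)$, $H=H_e$, and
$B=eGe\cap J$. Then $U\mapsto(S\sm J)\cup GUG$ is an order isomorphism from the
subgroups of $H$ containing $B$ to the subsemigroups properly containing
$S\sm J$. In particular, if $\gen B\neq H$, then the maximal subsemigroups
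arising from $J$ correspond to the maximal subgroups of $H$ containing $B$.
\end{prop}

\begin{proof}
Fact~\ref{fact-green}, applied to $e$ and $ge$, gives $B\subseteq H$, and (1)
gives $J=GHG$. Let $T\supsetneq S\sm J$ be a subsemigroup and put $U=T\cap H$.
Since $G\subseteq T$, we have $T\cap J=GUG$. So $U$ is non-empty, and is a
subgroup of $H$. As $e\in T$, it contains $B$.

Conversely, let $U\supseteq B$ be a subgroup of $H$, and let $u,v\in U$ and
$g,h\in G$. A non-unit factor of an element of $J$ lies in $J$. Therefore
\[
ugv\in J\ \Longrightarrow\ ugv=u(ege)v\in UBU=U,\qquad
guh\in H\ \Longrightarrow\ guh=(ege)u(ehe)\in BUB=U.
\]
The first implication shows that $(S\sm J)\cup GUG$ is a subsemigroup, and the
second shows that it meets $H$ in $U$.
\end{proof}

\section{Monoids of partial transformations}\label{sec-trans}

Let $n\ge2$, let $S$ be one of the fifteen transformation monoids, and let $J$
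be its set of elements of rank $n-1$. In $J$, let $L_i$ be the $\L$-class whose
images omit $i$. Let $R_{\{i\}}$ be the $\R$-class whose domains omit $i$, and
$R_{\{i,j\}}$ the $\R$-class whose elements identify $i$ and $j$. Singleton
labels occur unless $S\subseteq\m T_n$, and pairs occur unless
$S\subseteq\m I_n$. The pairs that occur are arbitrary for $\m{PT}_n$ and
$\m T_n$, consecutive for the monoids defined by order, and cyclically
consecutive for those defined by orientation.

Each $R_X$ meets each $L_i$, and rank cannot increase under multiplication. So
$J$ is a regular $\J$-class covered by $G$. The units permute the labels in the
natural way, and
\[
L_i\cap R_X\text{ contains an idempotent}\iff i\in X.
\]
By Fact~\ref{fact-trans}, $S=\gen{G,J}$, so every maximal subsemigroup
containing $G$ arises from $J$. Moreover $S=\gen{G,E(J)}$, except possibly for
$\m{POI}_n$, $\m{PODI}_n$, $\m{POPI}_n$, and $\m{PORI}_n$, and the first of
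these is $\H$-trivial. By Lemma~\ref{lem-thick}, proper thick subsemigroups can
therefore occur only in the last three.

From now on we list only the maximal subsemigroups containing $G$. The totals in
Table~\ref{tab} are obtained by adding those from Lemma~\ref{lem-units}(a).

\subsection{$\m T_n$, $\m I_n$, $\m{OP}_n$, $\m{OR}_n$, $\m{PT}_n$, $\m{POP}_n$,
and $\m{POR}_n$}

\begin{thm}\label{thm-t}
Let $n\ge2$. The maximal subsemigroups of $S$ containing $G$ are:
\begin{enumerate}
\item $S\sm J$, if $S$ is $\m T_n$, $\m I_n$, $\m{OP}_n$, or $\m{OR}_n$;
\item $S\sm(J\cap\m T_n)$ and $S\sm(J\cap\m I_n)$, if $S$ is $\m{PT}_n$,
$\m{POP}_n$, or $\m{POR}_n$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $G$ is transitive on points and on the pairs that occur as labels. In
(a), $\Delta$ is thus an edge, and Corollary~\ref{cor-edge} applies. In (b), it
consists of one column joined to two rows. There is no mixed independent set,
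and only the column is adjacent to a leaf. Apply Theorem~\ref{thm-graph}.
\end{proof}

\subsection{$\m{PO}_n$, $\m{POD}_n$, $\m{POI}_n$, and $\m{PODI}_n$}

For a $G$-invariant set $A\subseteq[n]$, put
\[
N_A=(S\sm J)\cup\bigcup_{i\in A}L_i\cup\bigcup_{X\cap A=\varnothing}R_X.
\]
In $\m{PODI}_n$ with $n\ge3$, the set $R_{\{i\}}\cap L_j$ consists of an
order-preserving map $(i,+1,j)$ and an order-reversing map $(i,-1,j)$. Write
$\hat\imath=n+1-i$. A function $f\colon[n]\to\{\pm1\}$ is \emph{skew} if
$f(\hat\imath)=-f(i)$ for all $i$. For such $f$, put
\[
T_f=(S\sm J)\cup\{(i,f(i)f(j),j):i,j\in[n]\}.
\]

\begin{thm}\label{thm-po}
Let $S$ be $\m{PO}_n$, $\m{POD}_n$, or $\m{POI}_n$ with $n\ge2$, or $\m{PODI}_n$
with $n\ge3$. The maximal subsemigroups of $S$ containing $G$ are:
\begin{enumerate}
\item $N_A$, for each non-empty proper $G$-invariant subset $A$ of $[n]$;
\item $S\sm GR$, for each $\R$-class $R$ of $J$, if $S$ is $\m{PO}_n$ or
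$\m{POD}_n$;
\item $T_f$, for each skew $f$ with $f(1)=1$, if $S=\m{PODI}_n$.
\end{enumerate}
In particular, \textup{(a)} gives $2^n-2$ subsemigroups if $G$ is trivial, and
$2^{\lceil n/2\rceil}-2$ otherwise; \textup{(b)} gives $2n-1$ for $\m{PO}_n$ and
$n$ for $\m{POD}_n$; and \textup{(c)} gives $2^{n/2-1}$ for even $n$ and none for
odd $n$.
\end{thm}

\begin{proof}
The row of $R_{\{i\}}$ is a leaf attached to the column of $L_i$. Hence any set
of columns, together with all rows adjacent to none of them, is a maximal
independent set, and every maximal independent set has this form. The mixed ones
give (a). Every column is adjacent to a leaf. In $\m{POI}_n$ and $\m{PODI}_n$
every column is itself a leaf, whereas in $\m{PO}_n$ and $\m{POD}_n$ none is. So
Theorem~\ref{thm-graph}(b) gives (b). The number of rows is $n+(n-1)$ for
$\m{PO}_n$, and $\lceil n/2\rceil+\lfloor n/2\rfloor$ for $\m{POD}_n$.

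It remains to find the proper thick subsemigroups $T\supseteq S\sm J$ of
$\m{PODI}_n$. Apart from products with $1$, the products that lie in $J$ are
\[
(i,\varepsilon,j)(j,\delta,k)=(i,\varepsilon\delta,k),\qquad
\gamma(i,\varepsilon,j)=(\hat\imath,-\varepsilon,j),\qquad
(i,\varepsilon,j)\gamma=(i,-\varepsilon,\hat\jmath).
\]
By Lemma~\ref{lem-thick}, $T$ contains exactly one element
$(i,\varepsilon_{ij},j)$ of each $\H$-class of $J$. Put $f(j)=\varepsilon_{1j}$.
The first rule gives $f(i)\varepsilon_{ij}=f(j)$ and $f(1)=1$, and the third
shows that $f$ is skew. So $T=T_f$. Conversely, the three rules show that each
$T_f$ is a subsemigroup. The sets in (c) are distinct and have the same size, so
they are all maximal. Finally, skew functions exist only for even $n$, and then
$f(2),\dots,f(n/2)$ can be chosen freely.
\end{proof}

The set $T_f\cap J$ is called $I_A$ in~\cite{EKMW}, where
$A=\{i\le n/2:f(i)=-1\}$.

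\subsection{$\m O_n$ and $\m{OD}_n$}

Put $V_{2i-1}=L_i$ and $V_{2i}=R_{\{i,i+1\}}$. For $\m O_n$, let $m=2n-1$ and
$W_t=V_t$. For $\m{OD}_n$, let $m=n$ and $W_t=V_t\cup V_{2n-t}$.

\begin{thm}\label{thm-o}
Let $S$ be $\m O_n$ with $n\ge2$, or $\m{OD}_n$ with $n\ge3$. The maximal
subsemigroups of $S$ containing $G$ are:
\begin{enumerate}
\item $(S\sm J)\cup\bigcup_{t\in K}W_t$, for each maximal independent set $K$ of
the path $1,2,\dots,m$ that contains numbers of both parities;
\item $S\sm W_t$, for each $t\in[m]\sm\{2,m-1\}$.
\end{enumerate}
In particular, $S$ has $a_m+m-3$ maximal subsemigroups in all if $m\ge4$, and
three if $m=3$.
\end{thm}

\begin{proof}
For $\m O_n$, the graph $\Delta$ is the path $V_1,\dots,V_{2n-1}$. The unit
$\gamma$ exchanges $V_t$ and $V_{2n-t}$, so for $\m{OD}_n$ this path is folded
onto its first $n$ vertices. Theorem~\ref{thm-graph} now gives the list. For
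$m\ge4$, a maximal independent set contains exactly one of $m$ and $m-1$, and
the rest of it is an arbitrary maximal independent set of the path on $m-2$ or
$m-3$ vertices, respectively. With the evident values for $m\le3$, there are
therefore $a_m$ maximal independent sets, of which $a_m-2$ are mixed.
\end{proof}

\subsection{$\m{POPI}_n$ and $\m{PORI}_n$}

Let $\zeta$ be the cycle $(1\ 2\ \cdots\ n-1)$ and let $\tau$ be the map
$i\mapsto n-i$, both with domain $[n-1]$.

\begin{thm}\label{thm-popi}
Let $S$ be $\m{POPI}_n$ with $n\ge3$, or $\m{PORI}_n$ with $n\ge4$. The maximal
subsemigroups of $S$ containing $G$ are the $|\PR_{n-1}|$ sets
$(S\sm J)\cup GU_pG=\gen{S\sm J,U_p}$ with $p\in\PR_{n-1}$. Here
$U_p=\gen{\zeta^p}$ for $\m{POPI}_n$, and $U_p=\gen{\zeta^p,\tau}$ for
$\m{PORI}_n$.
\end{thm}

\begin{proof}
The graph $\Delta$ is an edge, so we apply Proposition~\ref{prop-corner} with
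$e$ the identity map on $[n-1]$. For $g\in G$, we have $ege\in J$ exactly when
$g$ fixes $n$. For $\m{POPI}_n$, this gives $B=\{e\}$ in the cyclic group
$H=\gen\zeta$ of order $n-1$. For $\m{PORI}_n$, it gives $B=\{e,\tau\}$ in the
dihedral group $H=\gen{\zeta,\tau}$ of order $2(n-1)$. In both cases the maximal
subgroups containing $B$ are the $U_p$.
\end{proof}

\section{Monoids of diagrams}\label{sec-diag}

Let $n\ge2$, and let $S$ be one of the diagram monoids other than $\m{PP}_n$.
Let $J$ be its set of non-units of greatest rank. This rank is $n-2$ for
$\m B_n$, $\m J_n$, and $\m{AJ}_n$, and is $n-1$ otherwise.

The $\R$-class of $x\in J$ is again determined by a label $X\subseteq[n]$. In
rank $n-1$, the label is either the unique block $\{i\}$ contained in $[n]$, or
the unique pair $\{i,j\}$ of upper points that share a transverse block. In rank
$n-2$, it is the unique block $\{i,j\}$ contained in $[n]$. Write $R_X$ for this
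class, and put $L_X=R_X^*$. The labels that occur are all singletons and pairs
for $\m P_n$; the singletons for $\m{PB}_n$ and $\m M_n$; the pairs for
$\m B_n$, $\mathfrak F_n$, and $\m I_n^*$; the consecutive pairs for $\m J_n$;
and the cyclically consecutive pairs for $\m{AJ}_n$.

Each $R_X$ meets each $L_Y$, so as before $J$ is a regular $\J$-class covered by
$G$. Stacking $x\in L_X$ on $y\in R_Y$ shows that
\[
xy\in J\iff
\begin{cases}
X\subseteq Y\text{ or }Y\subseteq X&\text{in rank }n-1,\\
X\cap Y\neq\varnothing&\text{in rank }n-2.
\end{cases}
\]
By Fact~\ref{fact-green}, this determines $\Delta$. By Fact~\ref{fact-diag},
$S=\gen{G,E(J)}$ for $\m P_n$, $\m B_n$, $\mathfrak F_n$, $\m J_n$, and
$\m{AJ}_n$. In these five monoids, every maximal subsemigroup containing $G$
therefore arises from $J$ and is not thick.

\subsection{The partition monoid $\m P_n$}

\begin{thm}\label{thm-p}
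For $n\ge2$, four maximal subsemigroups of $\m P_n$ contain $G$. They are the
complements of
\[
\bigcup_{|X|=1}R_X,\qquad\bigcup_{|X|=2}R_X,\qquad
\bigcup_{|X|=1}L_X,\qquad\bigcup_{|X|=2}L_X.
\]
\end{thm}

\begin{proof}
These unions correspond to the four vertices of $\Delta$, which is a $4$-cycle.
It has no leaf and no mixed independent set. Apply Theorem~\ref{thm-graph}.
\end{proof}

\subsection{The monoids $\m B_n$, $\mathfrak F_n$, $\m{AJ}_n$, and $\m I_n^*$}

\begin{thm}\label{thm-b}
Let $S$ be $\m B_n$, $\mathfrak F_n$, or $\m{AJ}_n$ with $n\ge2$, or $\m I_n^*$
with $n\ge3$. Exactly one maximal subsemigroup contains $G$. It is $S\sm J$ in
the first three cases, and $(S\sm J)\cup(J\cap\mathfrak F_n)$ in the last.
\end{thm}

\begin{proof}
The group $G$ is transitive on labels, so $\Delta$ is an edge.
Corollary~\ref{cor-edge} settles the first three cases. For $\m I_n^*$ we have
$S=\gen{G,J}$, and we apply Proposition~\ref{prop-corner} to the idempotent $e$
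with label $\{1,2\}$. Here $H$ is the symmetric group on the $n-1$ sets
$\{1,2\},\{3\},\dots,\{n\}$. We have $ege\in J$ exactly when $g$ preserves
$\{1,2\}$, and then $ege=eg$. So $B$ is the stabiliser of $\{1,2\}$ in $H$,
which is a maximal subgroup. Finally, $GBG=GeG=J\cap\mathfrak F_n$.
\end{proof}

\subsection{The Jones monoid $\m J_n$ and the planar partition monoid
$\m{PP}_n$}

In this subsection, $R_i$ and $L_i$ are the classes with label $\{i,i+1\}$. A
\emph{zigzag} is a set of these classes obtained as follows. Start with $L_1$ or
$R_1$. At each step, either increase the index by $1$ and keep the letter, or
increase it by $2$ and change the letter. End at index $n-1$.

\begin{thm}\label{thm-jones}
Let $S=\m J_n$ with $n\ge3$. The maximal subsemigroups of $S$ containing $1$ are:
\begin{enumerate}
\item the union of $S\sm J$ with the classes of a zigzag that uses both letters;
\item $S\sm L_i$ and $S\sm R_i$, for $1\le i\le n-1$.
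\end{enumerate}
In particular, there are $2F_{n-1}-2$ of the first kind and $2n-2$ of the
second. Those of $\m{PP}_n$, for $n\geq2$, are obtained from the isomorphism
$\m{PP}_n\cong\m J_{2n}$.
\end{thm}

\begin{proof}
In $\Delta$ we have $L_i\sim R_j$ exactly when $|i-j|\le1$, so there are no
leaves. A set of vertices is independent when it uses each index at most once,
and consecutive used indices $i,i+1$ have the same letter. It is maximal exactly
when every unused index $i$ has $L$ at one of $i\pm1$ and $R$ at the other. So
the maximal independent sets are the zigzags. A zigzag is given by its first
letter and an ordered sum of $1$s and $2$s with total $n-2$, and there are
$F_{n-1}$ such sums. Apply Theorem~\ref{thm-graph}.
\end{proof}

\subsection{The partial Brauer monoid $\m{PB}_n$ and the Motzkin monoid
$\m M_n$}

For these two monoids, $\gen{G,J}$ is the proper submonoid $Q=S\cap\m I_n$,
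which is $\m I_n$ or $\m{POI}_n$, respectively. For $1\le i\le n-1$, let $Z_i$ be
the set of elements of $S$ of rank $n-2$ that have a block in the $G$-orbit of
$\{i,i+1\}$. In $\m{PB}_n$ the sets $Z_i$ coincide, and in $\m M_n$ they are
disjoint.

\begin{thm}\label{thm-motzkin}
Let $S$ be $\m{PB}_n$ or $\m M_n$ with $n\ge2$. The maximal subsemigroups of $S$
containing $G$ are:
\begin{enumerate}
\item $S\sm J$, if $S=\m{PB}_n$;
\item $(S\sm J)\cup\bigcup_{i\in A}L_{\{i\}}\cup\bigcup_{i\notin A}R_{\{i\}}$,
for each non-empty proper $A\subseteq[n]$, if $S=\m M_n$;
\item $S\sm Z_i$ and $S\sm Z_i^*$, for $1\le i\le n-1$.
\end{enumerate}
In particular, there are $3$ for $\m{PB}_n$, and $(2^n-2)+(2n-2)$ for $\m M_n$.
\end{thm}

\begin{proof}
Those not containing $J$ arise from $J$. For $\m{PB}_n$, the graph $\Delta$ is
an edge and $J\subseteq\m I_n=\gen{G,E(J)}$, so Corollary~\ref{cor-edge} gives
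(a). For $\m M_n$, the graph consists of $n$ disjoint edges and the $\H$-classes
of $J$ are trivial, so Lemma~\ref{lem-thick} and Theorem~\ref{thm-graph} give
(b).

The others contain $Q$, as do the sets in (c). Distinct sets in (c) are
incomparable, since $Z_i$ has an element with two lower singleton blocks, which
lies in no $Z_j^*$, and dually. So it suffices to show that these sets are
subsemigroups, and that every proper subsemigroup containing $Q$ lies in one of
them.

Suppose that $xy\in Z_i$. Every block of $x$ contained in $[n]$ is a block of
$xy$, and $xy$ has just one such block. If $x$ has that block, then $x\in Z_i$.
If not, then $x$ is a unit and $y\in Z_i$. Thus $S\sm Z_i$ is a subsemigroup,
and dually so is $S\sm Z_i^*$.

Finally, let $T\supseteq Q$ be a subsemigroup that meets every $Z_i$ and every
$Z_i^*$, and fix $i$. After multiplying by units, we find $x,y\in T$ of rank
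$n-2$ with blocks $\{i,i+1\}$ and $\{i',(i+1)'\}$, respectively. Their transverse
blocks define partial injections $\tilde x$ and $\tilde y$ in $Q$, and both the
domain of $\tilde x$ and the image of $\tilde y$ equal $[n]\sm\{i,i+1\}$. Since
$Q$ is closed under inverses, $u_i=x\tilde x^{-1}\tilde y^{-1}y\in T$. By
Fact~\ref{fact-diag}(b), $T=S$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\end{document}
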